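\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\logit}{logit}

\title{Universality and convergence in coherent systems of differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A system is \emph{coherent} if its interaction graph has no negative directed
loop. Coherent systems have no attracting cycles, in agreement with Thomas's
rule that permanent oscillation requires negative feedback. We show that they
are nevertheless universal: any bounded solution of any smooth autonomous
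equation is, after rescaling, asymptotically reproduced by some coordinates of
almost every solution of a coherent system. In particular there are polynomial
coherent systems in which almost every solution oscillates forever, and others
with observable chaos. We then prove Thomas's rule for typical parameters: for
almost every constant input, almost every precompact solution of a coherent
system converges to a sink, with an explicit bound on the settling time. No
irreducibility is assumed.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the typical long-term behavior of solutions to
\begin{equation}\label{eq:basic}
\dot x=F(x),\qquad x\in X\subset\R^n,\quad t\ge0 .
\end{equation}
Here $X$ is a convex set with nonempty interior and $F$ is $C^1$ on a
neighborhood of $X$. We call $(F,X)$ a \emph{system} and write $\Phi$ for its
local semiflow. A solution is \emph{precompact} if it stays in a compact subset
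of $X$ for all $t\ge0$.

The \emph{interaction graph} has vertices $1,\dots,n$, and an edge from $l$ to
$i\ne l$ when $\p F_i/\p x_l$ does not vanish identically on $X$. The edge is
positive if this derivative is $\ge0$ throughout $X$, and negative if it is
$\le0$ throughout $X$. A \emph{loop} is a directed closed path. Diagonal entries
of the Jacobian play no role. The system is \emph{cooperative} if all edges are
positive. Following Angeli, Hirsch \& Sontag \cite{AHS}, it is \emph{coherent}
if each edge lying on a loop is positive or negative, and each loop has an even
number of negative edges.

Two theorems suggest that coherent systems should have simple dynamics. Hirsch
\cite{Hirsch85} proved that in a cooperative system with irreducible Jacobian
matrices, almost every precompact solution approaches the set of equilibria.
And it is proved in \cite{AHS} that in a coherent system on an open set, a
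topologically transitive attracting set is a single equilibrium. The second
theorem does not say where a typical solution goes. We ask: \emph{What can
typical solutions of a coherent system do?}

The answer has two parts. For suitable equations they can reproduce any
dynamics at all. For almost every value of a constant input, they converge.

\subsection{Statement of results}

Let $Q=[0,1]^d$. A \emph{target} is a vector field
\[
f_i(y)=y_i(1-y_i)\,h_i(y)\qquad(i=1,\dots,d)
\]
where $h\colon\R^d\to\R^d$ is an arbitrary $C^\infty$ map. It generates a flow
$\phi$ in $Q$. After an affine rescaling, every smooth vector field agrees with
a target near any given compact subset of its domain.

\begin{theorem}\label{th:univ}
Let $f$ be a target and $p\in Q$. There is a coherent system $(F,X)$, with all
solutions precompact, and a list $z$ of $d$ of its coordinates, having the
following property. For every initial state in an open dense subset of $X$ of
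full measure there exists $t_0\in\R$ such that
\begin{equation}\label{eq:track}
z(t)-\phi_{t+t_0}(p)\to0,\qquad \dot z(t)-f(z(t))\to0\qquad(t\to\infty).
\end{equation}
The system can be chosen in either of the following forms:
\begin{description}
\item[(a)] $X=[0,1]^{5d+13}$, $F$ is $C^\infty$, and $F$ is polynomial if $h$ is.
\item[(b)] $X=\R^{10d+10}$, $F$ is $C^\infty$ and has a global attractor, and
each off-diagonal entry of its Jacobian vanishes either everywhere or nowhere.
Moreover \eqref{eq:track} holds for all initial states outside one hyperplane.
\end{description}
\end{theorem}

Form (a) shows that flat functions are not needed for this phenomenon. Form (b)
shows that a boundary, vanishing couplings and edges of variable sign are not
needed either.

\begin{corollary}\label{th:osc}
There are a polynomial coherent system in $[0,1]^{23}$, and a coherent system of
form {\rm(b)} in $\R^{30}$, in which two coordinates of almost every solution
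are asymptotic to a nonconstant periodic function. In both systems, the omega
limit sets of almost all points lie in one compact set that contains no
equilibrium.
\end{corollary}

Coherent systems can also have \emph{observable chaos} in the sense of Young
\cite{Young}, that is, a positive Lyapunov exponent on a set of positive
measure:

\begin{theorem}\label{th:chaos}
There is a polynomial coherent system in $[0,1]^{31}$, with all solutions
precompact, such that
\[
\liminf_{t\to\infty}\ \frac1t\log\|D\Phi_t(x)\|>0
\]
for all $x$ in a nonempty open set.
\end{theorem}

Next we add a constant input $b\in\R^n$:
\begin{equation}\label{eq:input}
\dot x=F(x)+b,\qquad x(0)=x_0 .
\end{equation}
A \emph{sink} is an equilibrium at which all eigenvalues of the Jacobian have
negative real part. We use the maximum norm $|\cdot|$ and its operator norm
$\|\cdot\|$.

\begin{theorem}\label{th:conv}
Let $(F,X)$ be coherent, with $X$ open or closed.
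\begin{description}
\item[(i)] For every $x_0\in X$ and almost every $b$, the solution of
\eqref{eq:input} converges to a sink if it is precompact. Consequently, for
almost every $b$, almost every precompact solution of $\dot x=F(x)+b$ converges
to a sink.
\item[(ii)] Let $C\subset X$ be compact with diameter $d_C$, let $x_0\in C$, and
let $L>0$ bound $\|DF\|$ on $C$. Choose $b$ uniformly at random in a coordinate
cube of side $\Delta$. If $\Lambda\ge1/L$ and $T\ge168\,n\Lambda$, then with
probability at least $1-4n^2d_C/(\Delta\Lambda)$ the solution either leaves $C$
or satisfies
\begin{equation}\label{eq:rate}
\int_T^\infty|\dot x|\,dt\le
6\,|\dot x(0)|\,T\,(12L^2\Lambda T)^n\,e^{-T/(24\Lambda)} .
\end{equation}
\end{description}
\end{theorem}

Thus, outside an event of probability $\delta$, a solution that stays in $C$
settles to within $\eps$ of its limit in time
$n\max\{1/L,\ n^2d_C/(\Delta\delta)\}$, up to a factor logarithmic in the data
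and in $1/\eps$.

Theorem \ref{th:conv} also applies to production and decay models
$\dot x_i=G_i(x)-\gamma_ix_i$ in the open positive orthant, with $G$ coherent.
The coordinates $\log x_i$ preserve the signed graph and turn $-\gamma$ into a
constant input. Hence for almost all decay rates, almost every precompact
solution converges to a sink. A single negative loop can destroy the conclusion
of the theorem, since the attracting cycle of the van der Pol system survives
all small inputs.

The last theorem shows that Corollary \ref{th:osc} separates coherent systems
from cooperative ones. It needs neither an input nor irreducibility.

\begin{theorem}\label{th:coop}
Let $(F,X)$ be cooperative, let $C\subset X$ be compact, and let $S$ be the set
of points whose forward orbits stay in $C$. Then
\[
\lim_{T\to\infty}\ \frac1T\int_0^T\!\!\int_S|F(\Phi_tx)|\,dx\,dt=0 .
\]
In particular $\omega(x)$ contains an equilibrium for almost every $x\in S$.
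\end{theorem}

\subsection{Motivations}

Thomas \cite{Thomas} proposed that a regulatory network needs a negative loop
in order to show permanent periodic behavior. Early results for differential
equations are due to Gouz\'e \cite{Gouze} and Snoussi \cite{Snoussi}. Read as a
statement about attractors, the rule was proved in \cite{AHS}, and for
asynchronous automata networks by Richard \cite{Richard}. Richard \& Comet
\cite{RC} refuted a local variant, in which a separate graph is drawn at each
point of the state space; their example is not coherent.

An experiment records some of the variables, starting from a typical state.
Corollary \ref{th:osc} shows that the rule is false when read as a statement
about such records, even for networks whose interactions have strict constant
signs. Theorem \ref{th:conv} shows that it becomes true, in a strong form, when
the basal rates or the decay rates are typical as well.

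There is no conflict with \cite{AHS}. In our examples the variables other than
$z$ do not all become periodic, and the omega limit sets in Corollary
\ref{th:osc} are not attracting sets. The examples are finely tuned, as
Theorem \ref{th:conv} says they must be. Their rate constants are very large,
and we have not tried to minimize these or the dimension.

Smale's construction \cite{Smale} places arbitrary dynamics inside a
cooperative system, but on an unstable hypersurface. For smooth strongly
monotone systems, convergence is prevalent (Enciso, Hirsch \& Smith \cite{EHS})
and observable chaos is impossible (Wang \& Yao \cite{WY}). Corollary
\ref{th:osc} and Theorem \ref{th:chaos} show that neither conclusion extends to
coherent systems. Convergence theorems for interconnections of monotone systems
are known under hypotheses on their steady-state responses \cite{AS}. For
irreducible cooperative systems, the second sentence of Theorem
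\ref{th:conv}(i) can be derived from the classical theory and Sard's theorem.
Our proof does not use these results.

\subsection{Structure of proofs}

Any vector field is the restriction to the diagonal of a monotone system of
twice the dimension \cite{GH,ESS}. The diagonal is in general unstable. But a
solution that has been pulled strongly toward $(p,p)$ for a time $T$ stays near
the diagonal for a large multiple of $T$ afterward. We call such a resettable
system a \emph{relay}. After each reset it runs the target at double speed
until it has caught up with the present time, and then continues at normal
speed. Two relays take turns, over geometrically growing time intervals, and
$z$ reads whichever is ready. The turns are assigned by a \emph{timer}. Because
the timer is allowed to slow down indefinitely, it can be built without negative
loops.

The delayed departure from an unstable invariant set is familiar from slow
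passage through bifurcations \cite{Neishtadt}. Alternating registers are a
standard device in analog computation \cite{Branicky}. Slowly decaying
variables were used to drive a counterexample in cooperative dynamics by Sontag
\& Wang \cite{SW}.

For Theorem \ref{th:conv} we use the fact that each strongly connected part of
a coherent system depends monotonically on its own input. The derivative of a
bounded monotone function is bounded on average; this is the observation behind
Struwe's monotonicity trick \cite{Struwe}. We use that derivative as the weight
in a maximum norm, of the kind used for Lyapunov functions of monotone systems
\cite{DIRR}, and find that the velocity decays in this norm.

Relays and timers are treated in Sections \ref{sec:relays} and
\ref{sec:timers}, and monotone dependence in Section \ref{sec:mono}. The main
theorems are proved in Section \ref{sec:proofs}.

\subsection{Blocks and comparison}

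The \emph{blocks} of a system are the strongly connected components of its
graph. We number them $0,1,\dots$ so that no edge leads to an earlier block.
By \cite[Theorem 9]{AHS}, a system is coherent if and only if there are
\emph{spins} $\sigma_i\in\{\pm1\}$ such that
\begin{equation}\label{eq:spin}
\sigma_i\sigma_l\,\frac{\p F_i}{\p x_l}\ge0\ \text{ on $X$ whenever $i\ne l$
lie in the same block.}
\end{equation}

Inequalities between vectors are componentwise, and $\one=(1,\dots,1)$. For a
vector or matrix $A$, we write $A^\sharp$ for the array of absolute values of its
entries. A matrix is \emph{Metzler} if its off-diagonal entries are $\ge0$. If
$A(t)$ is continuous and Metzler, the forward transition matrices of
$\dot\zeta=A\zeta$ are nonnegative with positive diagonal. Hence a locally
Lipschitz function with $\dot\zeta\ge A\zeta$ almost everywhere remains
nonnegative once it is nonnegative. We call this the \emph{comparison
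principle}.

\section{Relays}\label{sec:relays}

Fix a target $f$. Choose $M\ge1$ larger than five times the maximum on
$[-3,3]^d$ of all the functions $|h_i|$, $|\p_lh_i|$, $|\p_lf_i|$.

A \emph{relay} has state $W=(r,y^+,y^-)\in\R\times\R^d\times\R^d$, receives
signals $\alpha,\beta,v\in[0,1]$, and obeys
\begin{equation}\label{eq:relay}
\begin{aligned}
\dot r&=r(s-1)+K\beta\,(v-r),\qquad\text{where } s:=\alpha(2-r),\\
\dot y^\pm_i&=s\,f_i(y^\pm)\pm M\,m(y_i^\pm)\sum_{l=1}^d(y^+_l-y^-_l)
+K\beta\,(p_i-y_i^\pm).
\end{aligned}
\end{equation}
In \emph{form} (a) we take $m(y)=y(1-y)$ and $W\in[0,1]^{2d+1}$. In
\emph{form} (b) we take $m\equiv1$ and $W\in[-3,3]^{2d+1}$. The signal $\alpha$
runs the relay and $\beta$ resets it. The variable $r$ regulates the speed $s$.

We abbreviate \eqref{eq:relay} as
\[
\dot W=G(\alpha,W)+K\beta\,(W_*-W),\qquad W_*:=(v,p,p).
\]
Let $L_0\ge1$ be a Lipschitz constant for $f$ on $Q$ and for $G$ on
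$[0,1]\times[-3,3]^{2d+1}$, in both forms. It depends on neither $K$ nor $p$.
We now fix
\[
\nu=\frac1{2\sqrt3},\qquad \rho=e^{\pi/(3\nu)}\approx37.6,\qquad
K=20L_0\rho^6 .
\]

\begin{lemma}\label{th:signs}
Give the variables $y_i^+$ spin $+1$ and the variables $y^-_i$ spin $-1$. Then
the inequality in \eqref{eq:spin} holds for every pair of distinct variables
among them. In form {\rm(b)} it is strict.
\end{lemma}

\begin{proof}
We have $\p\dot y_i^\pm/\p y_l^\mp=-Mm(y_i^\pm)$ for all $l$, and for $l\ne i$,
\[
\p\dot y_i^\pm/\p y_l^\pm=s\,\p_lf_i(y^\pm)+Mm(y_i^\pm).
\]
In form (a) the last expression equals $m(y_i^\pm)(s\,\p_lh_i+M)$. Since
$|s|\le5$, the choice of $M$ gives the result in both forms.
\end{proof}

\subsection{Schedules}

Given $T_0>0$, put
\[
T_k=\rho^{3k}T_0,\qquad T_k^*=\tfrac34\rho^6T_k,\qquad
I_k=[6\rho^2T_k,\ T_k^*]\qquad(k\in\Z).
\]
Since $\rho>8$, the interiors of the intervals $I_k$ cover $(0,\infty)$.

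A \emph{schedule} consists of a function $v(t)=e^{-t-t_0}$ and continuous
functions $\alpha^j,\beta^j,\chi^j$ $(j=0,1)$ with values in $[0,1]$, defined
for large $t$, with $\chi^0+\chi^1=1$. We require the following for some $T_0$.
For all large $k$, writing $T=T_k$, $T^*=T_k^*$, $\eta=e^{-KT/2}$ and
$j\equiv k\pmod 2$:
\begin{description}
\item[(S1)] $\beta^j\ge\frac12$ on $[2T,3T]$, and $\alpha^j\le\eta$ on
$[2T,2\rho T]$;
\item[(S2)] $\beta^j\le\eta$ on $[2\rho T,T^*]$, and $\alpha^j\ge1-\eta$ on
$[2\rho^2T,T^*]$.
\end{description}
In addition, for $j=0,1$:
\begin{description}
\item[(S3)] $\chi^j(t)\to0$ as $t\to\infty$ outside the union of the $I_k$ with
$k\equiv j\pmod2$.
\end{description}
\emph{Relay $j$} is \eqref{eq:relay} with the signals $\alpha^j,\beta^j,v$.

For form (b) we must allow two extra terms in our equations. Fix a smooth
nondecreasing $\psi\colon\R\to\R$ with $\psi=0$ on $[-2,2]$ and
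$\psi(\pm3)=\pm1$, and apply it to vectors componentwise. A \emph{perturbed
solution} of an equation $\dot x=H(t,x)$ is a function with all components in
$[-3,3]$ that satisfies
\[
\dot x=H(t,x)-\Gamma\psi(x)+\eps(t),\qquad
\text{where }\Gamma\ge0\text{ and }\eps(t)=O(e^{-Kt}).
\]
The case $\Gamma=0$, $\eps=0$ is included. If $\bar x$ has all components in
$[-2,2]$, then $(x_i-\bar x_i)\psi(x_i)\ge0$. So the term $-\Gamma\psi(x)$ can be
discarded from any upper estimate for the derivative of $|x-\bar x|$. Such
estimates are understood to hold almost everywhere.

\subsection{Tracking}

\begin{proposition}\label{th:relay}
Given a schedule, there are functions $\theta_k\colon I_k\to[0,\infty)$, defined
for large $k$ and independent of $p$, with
\begin{equation}\label{eq:theta}
\max_{t\in I_k}|\theta_k(t)-t-t_0|\to0\qquad(k\to\infty),
\end{equation}
such that every perturbed solution of relay $j$ satisfies
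\begin{equation}\label{eq:close}
|y^+(t)-\phi_{\theta_k(t)}(p)|\le e^{-KT_k/4}\qquad(t\in I_k)
\end{equation}
for all $k\ge k_0$ with $k\equiv j\pmod 2$. The number $k_0$ can be chosen in
terms of the schedule and the bound on $\eps$, independently of $p\in Q$.
\end{proposition}

\begin{proof}
Take $k\equiv j$ large, use the notation of (S1) and (S2), and omit the index
$j$. Define a reference curve $\bar W$ on $[2T,T^*]$ as follows. On
$[2T,2\rho T]$ let $\bar W=W_*$; note that $\dot W_*=G(0,W_*)$. On
$[2\rho T,T^*]$ continue it as the solution of $\dot{\bar W}=G(\alpha,\bar W)$.
On the latter interval
\[
\bar W=(\bar r,\phi_\theta(p),\phi_\theta(p)),\qquad
\dot{\bar r}=\bar r\,\bigl(\alpha(2-\bar r)-1\bigr),\qquad
\theta(t)=\int_{2\rho T}^t\alpha(2-\bar r).
\]
Here $0<\bar r\le1$, so that $\theta\ge0$, and
\begin{equation}\label{eq:rbar}
\bar r=v\,e^{\theta}=e^{\theta-t-t_0}.
\end{equation}
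In particular $\bar W$ stays in $[0,1]^{2d+1}$. Let $\theta_k$ be the restriction
of $\theta$ to $I_k$.

The function $g=1/\bar r-1$ is nonnegative. By (S2), on $[2\rho^2T,T^*]$ it
satisfies
\[
\dot g=-(2\alpha-1)g+(1-\alpha)\le-\tfrac34g+\eta .
\]
Also $g(2\rho^2T)\le e^{2\rho^2T+t_0}$ by \eqref{eq:rbar}. Hence
$g\le e^{-\rho^2T+t_0}+2\eta$ on $I_k$. Together with \eqref{eq:rbar} this proves
\eqref{eq:theta}.

Next we have
\[
\frac d{dt}(W-\bar W)=G(\alpha,W)-G(\alpha,\bar W)-K\beta\,(W-\bar W)
-\Gamma\psi(W)+E,
\]
where
\[
E=\bigl[G(\alpha,\bar W)-\dot{\bar W}\bigr]+K\beta\,(W_*-\bar W)+\eps .
\]
Before time $2\rho T$ the bracket has norm at most $L_0\eta$ by (S1), and the
second term vanishes. After that time the bracket vanishes, and the second term
has norm at most $K\eta$ by (S2). For large $k$ we have $|\eps|\le\eta$.
Therefore $\delta=|W-\bar W|$ satisfies
\[
\dot\delta\le(L_0-K\beta)\,\delta+(K+1)\eta,\qquad \delta(2T)\le4 .
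\]
By (S1), $\int_{2T}^{3T}K\beta\ge KT/2$. So Gronwall's inequality gives
\[
\delta\le e^{L_0T^*}\bigl(4+(K+1)T^*\bigr)\,e^{-KT/2}\qquad\text{on }[3T,T^*].
\]
As $L_0T^*\le KT/20$, this is at most $e^{-KT/4}$ for large $k$.
\end{proof}

Let $y^j$ denote the vector $y^+$ of relay $j$. The \emph{output} $z\in\R^d$
obeys
\begin{equation}\label{eq:out}
\dot z=\sum_{j=0,1}\chi^j\bigl(f(y^j)+My^j\bigr)-Mz .
\end{equation}

\begin{proposition}\label{th:out}
Given a schedule, every perturbed solution of the two relays and
\eqref{eq:out} satisfies \eqref{eq:track}.
\end{proposition}

\begin{proof}
Put $Y(t)=\phi_{t+t_0}(p)$. Proposition \ref{th:relay} and (S3) give
$\chi^j\,|y^j-Y|\to0$ for $j=0,1$. Hence
\[
\dot z-\dot Y=-M(z-Y)-\Gamma\psi(z)+o(1).
\]
It follows that $z-Y\to0$. Then $\psi(z)=0$ for large $t$, and the same equation
gives $\dot z-f(Y)\to0$.
\end{proof}

\section{Timers}\label{sec:timers}

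We now generate schedules by autonomous equations without negative loops.

\subsection{A polynomial timer}

Consider the following system in the eleven variables
$u,v,\xi_l,c_l,q_l\in[0,1]$, where $l\in\{0,1,2\}$ is read modulo $3$:
\begin{equation}\label{eq:ptimer}
\begin{gathered}
\dot u=-u^2,\qquad \dot v=-v,\qquad
\dot\xi_l=\tfrac13u\,(\xi_{l-1}-\xi_l),\\
\dot c_l=c_l(1-c_l)(\xi_{l-1}-\xi_l),\qquad
\dot q_l=Kq_l(1-q_l)(2c_l-1).
\end{gathered}
\end{equation}
The cube is positively invariant. The only edges on loops are the three
positive edges $\xi_{l-1}\to\xi_l$. Define
\begin{equation}\label{eq:signals}
\begin{aligned}
\alpha^0&=1-q_0(1-q_1),&\quad \beta^0&=q_0q_2,&\quad \chi^0&=1-c_0,\\
\alpha^1&=1-(1-q_0)q_1,& \beta^1&=(1-q_0)(1-q_2),& \chi^1&=c_0 .
\end{aligned}
\end{equation}

\begin{proposition}\label{th:ptimer}
If the initial state lies in $(0,1)^{11}$ and its $\xi_l$ are not all equal,
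then after a translation of time, $v$ and the functions \eqref{eq:signals} form
a schedule.
\end{proposition}

\begin{proof}
Translate time so that $u=1/t$. Because
$(e^{2\pi\ii/3}-1)/3=-\frac12+\ii\nu$, there are $\bar\xi\in\R$ and a complex
number $\zeta\ne0$ with
\[
\xi_l=\bar\xi+\operatorname{Re}\bigl(\zeta\,t^{-1/2+\ii\nu}e^{-2\pi\ii l/3}\bigr).
\]
Write $\logit c=\log(c/(1-c))$. The derivative of $\logit c_l$ is
$\xi_{l-1}-\xi_l$. Integrating, and using $\nu\log\rho^2=2\pi/3$, we find $A>0$
and $a\in\R$ such that
\begin{equation}\label{eq:c}
\logit c_l(t)=A\sqrt t\ \kappa(t/\rho^{2l})+\text{const},\qquad
\kappa(t):=\cos(\nu\log t+a).
\end{equation}

Define the zigzag function
\[
\ell(t)=(-1)^k\min\{t-T_k,\ T_{k+1}-t\}\qquad(T_k\le t\le T_{k+1}).
\]
Its slope is $\pm1$ and changes sign at the points $\frac12(1+\rho^3)T_k$. The
zeros of $\kappa$ also form a geometric progression of ratio $\rho^3$. So we can
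choose $T_0$ such that $\dot\ell=\operatorname{sign}\kappa$. Put
$\ell_l(t)=\rho^{2l}\ell(t/\rho^{2l})$.

Let $\delta>0$. By \eqref{eq:c}, the bounded function $2c_l-1-\dot\ell_l$ tends
to $0$ on the set where $|\kappa(t/\rho^{2l})|\ge\delta$. The complement of this
set occupies a fraction $O(\delta)$ of each interval $(0,t)$. Integrating the
equation for $q_l$ therefore gives
\begin{equation}\label{eq:q}
\logit q_l(t)=K\ell_l(t)+o(t).
\end{equation}

Let $k$ be even and $T=T_k$. The number $|\ell_l(t)|$ is the distance from $t$
to the nearest zero of $\ell_l$. Three consecutive zeros, and the resulting
bounds, are as follows:
\[
\begin{array}{c|c|c|c}
l&\text{zeros of }\ell_l&\ell_l\ge T\text{ on}&\ell_l\le-T\text{ on}\\ \hline
0&T,\ \rho^3T,\ \rho^6T&[2T,2\rho T]&[2\rho^3T,T^*]\\
1&\rho^{-1}T,\ \rho^2T,\ \rho^5T&[2\rho^2T,2\rho^3T]&[2T,2\rho T]\\
2&\rho^{-2}T,\ \rho T,\ \rho^4T&[2T,3T]&[2\rho T,2\rho^3T]
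\end{array}
\]
For large $k$, \eqref{eq:q} shows that $1-q_l\le\eta/2$ on the intervals of the
third column, and $q_l\le\eta/2$ on those of the fourth. Now (S1) follows from
$\beta^0=q_0q_2$ and $\alpha^0\le(1-q_0)+q_1$. Likewise (S2) follows from
\[
\beta^0\le\min\{q_0,q_2\},\qquad 1-\alpha^0\le\min\{q_0,1-q_1\}.
\]
For odd $k$ the signs of all $\ell_l$ are reversed, and the same argument
applies to $\alpha^1,\beta^1$.

Finally, $\kappa\le0$ exactly on the intervals
$[\frac12(1+\rho^3)T_k,\frac12(1+\rho^3)T_{k+1}]$ with $k$ even. Since $\rho>12$,
each lies in the interior of the corresponding $I_k$. By periodicity in
$\log t$, the function $\kappa$ has a positive lower bound outside the even
$I_k$. So $c_0\to1$ there, by \eqref{eq:c}. In the same way $c_0\to0$ outside
the odd $I_k$. This is (S3).
\end{proof}

\subsection{A smooth timer}

The second timer has no loops. Its variables are $u\in\R$ and
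$c\in\mathbb C=\R^2$, and
\begin{equation}\label{eq:stimer}
\dot u=-\tfrac12u^3e^{-1/u^2},\qquad
\dot c=e^{-1/u^2}\bigl(e^{\ii\nu/u^2}-c\bigr).
\end{equation}
Put $v=\exp(-e^{1/u^2})$. This function and the right sides of
\eqref{eq:stimer}, extended by $0$ at $u=0$, are $C^\infty$.

\begin{proposition}\label{th:stimer}
There are smooth functions $\alpha^j,\beta^j,\chi^j\colon\R^2\to[0,1]$ of $c$,
with $\chi^0+\chi^1=1$, having the following property. Take any perturbed
solution of \eqref{eq:stimer} with $u(0)\ne0$ and with no term $\eps$ in the
equation for $u$. Then after a translation of time these functions, together
with $v$, form a schedule.
\end{proposition}

\begin{proof}
The function $u$ never vanishes and tends to $0$. Once $|u|\le2$, the derivative
of $e^{1/u^2}$ is $1$. Translate time so that $e^{1/u^2}=t$ for large $t$. Then
$v=e^{-t}$ and
\[
\dot c=(t^{\ii\nu}-c)/t-\Gamma\psi(c)+\eps .
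\]
The unperturbed equation has the solution $\bar c(t)=t^{\ii\nu}/(1+\ii\nu)$, whose
components lie in $[-1,1]$. The derivative of $t\,|c-\bar c|$ is at most
$t|\eps|$, which is integrable. Hence $c-\bar c\to0$.

Take $T_0=1$. The point $\bar c(t)$ goes once around a fixed circle when $t$ is
multiplied by $\rho^6$. So each interval in (S1) and (S2) is mapped by $\bar c$
to a closed arc that depends only on $j$. The two arcs concerning $\alpha^j$ are
disjoint, and so are the two concerning $\beta^j$. Choose these functions to be
$0$ or $1$, as required, on neighborhoods of those arcs in $\R^2$. The interiors
of the even $I_k$ and of the odd $I_k$ are mapped to two open arcs that cover the
circle. Their complements in the circle are disjoint closed arcs. Choose
$\chi^0=0$ near the first complement and $\chi^0=1$ near the second. Since
$c-\bar c\to0$, conditions (S1)--(S3) hold.
\end{proof}

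\section{Monotone dependence}\label{sec:mono}

This section is independent of the preceding two.

\begin{lemma}\label{th:area}
Let $g$ be a real $C^1$ function near a compact set $S\subset\R$. If $g|_S$ is
nondecreasing and $g(S)$ has diameter at most $a$, then $\int_S|g'|\le a$.
\end{lemma}

\begin{proof}
By the area formula, the integral equals $\int\#(S\cap g^{-1}(y))\,dy$. A
monotone function takes only countably many values more than once.
\end{proof}

\subsection{Response to inputs}

Assume the hypotheses of Theorem \ref{th:conv}(ii). Changing the signs of some
variables, we may suppose that all spins in \eqref{eq:spin} are $+1$. Let
$x(t,b)$ solve \eqref{eq:input}, and let $S$ be the compact set of those $b$ in
the given cube for which the solution stays in $C$. For $b\in S$ write
\[
DF(x(t,b))=A_0(t)+A_1(t),
\]
where $A_0$ is block diagonal and Metzler, and $A_1$ is strictly block lower
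triangular. Both have norm at most $L$. Define the \emph{response}
$w=w(t,b)\ge0$ by
\begin{equation}\label{eq:w}
\dot w=A_0(t)\,w+\one,\qquad w(0)=0 .
\end{equation}

\begin{lemma}\label{th:mean}
For all $t\ge0$ we have $\Delta^{-n}\int_S|w(t,b)|\,db\le n^2d_C/\Delta$.
\end{lemma}

\begin{proof}
Let $i$ and $l$ belong to the same block $J$. The derivative
$\zeta=\p x/\p b_l$ solves $\dot\zeta=(A_0+A_1)\zeta+e_l$, $\zeta(0)=0$. It
vanishes on the blocks before $J$, so on $J$ it solves a Metzler system with
forcing $e_l$. Comparing with \eqref{eq:w}, we see that
\[
w_i=\sum_{l\in J}\p x_i/\p b_l .
\]
Suppose $b$ and $b+\tau e_l$ are in $S$, with $\tau>0$. The difference of the two
solutions solves an equation of the same form, with forcing $\tau e_l$ and with
$DF$ averaged over a segment in $X$. Its $i$th component is therefore
nonnegative. Thus Lemma \ref{th:area} applies to $x_i(t,\cdot)$ on each line
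parallel to $e_l$, and
\[
\int_S|\p x_i/\p b_l|\,db\le d_C\,\Delta^{n-1}.
\]
Summing over the at most $n^2$ pairs $(i,l)$ gives the result.
\end{proof}

\begin{lemma}\label{th:decay}
Let $b\in S$, $\Lambda\ge1/L$ and $T\ge2/L$. If
$\int_0^{3T}|w|\,dt\le3\Lambda T$, then
\[
|\dot x(t)|\le e\,|\dot x(0)|\,(12L^2\Lambda T)^n\,e^{-T/(24\Lambda)}
\qquad(T\le t\le2T).
\]
\end{lemma}

\begin{proof}
Put $t_1=1/L$ and $\gamma=12L^2\Lambda T\ge1$. From $\dot w_i\ge1-Lw_i$ we get
$w_i(t)\ge1/(2L)$ for $t\ge t_1$, and $|w(t+\tau)|\ge e^{-L\tau}|w(t)|$ for
$\tau\ge0$. Integrating the latter inequality over $0\le\tau\le t_1$ gives
\begin{equation}\label{eq:wmax}
|w(t)|\le2L\int_t^{t+t_1}|w|\le6L\Lambda T=\frac\gamma{2L}\qquad(t\le2T).
\end{equation}
Let $k(i)\in\{0,\dots,n-1\}$ be the number of the block containing $i$. On
$[t_1,2T]$ define
\[
Z_i=\gamma^{k(i)}w_i\,g,\qquad
g(t)=\exp\Bigl(-\int_{t_1}^t\frac{d\tau}{2|w(\tau)|}\Bigr).
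\]
By \eqref{eq:w},
\[
\dot Z_i-(A_0Z)_i=\gamma^{k(i)}g\,\Bigl(1-\frac{w_i}{2|w|}\Bigr)
\ge\tfrac12\gamma^{k(i)}g .
\]
By \eqref{eq:wmax},
\[
(A_1^\sharp Z)_i\le L\gamma^{k(i)-1}|w|\,g\le\tfrac12\gamma^{k(i)}g .
\]
So $\dot Z\ge(A_0+A_1^\sharp)Z$. The velocity $V=\dot x$ solves
$\dot V=(A_0+A_1)V$, whence
$\frac d{dt}V^\sharp\le(A_0+A_1^\sharp)V^\sharp$ almost everywhere. Since
$|V(t_1)|\le e|V(0)|$, the inequality $V^\sharp\le2eL|V(0)|\,Z$ holds at $t_1$.
By the comparison principle it holds on $[t_1,2T]$. Using \eqref{eq:wmax} again,
we obtain $|V|\le e|V(0)|\gamma^ng$.

For $T\le t\le2T$ the Cauchy--Schwarz inequality gives
\[
\int_{t_1}^t\frac{d\tau}{|w|}\ge\frac{(t-t_1)^2}{3\Lambda T}\ge\frac T{12\Lambda},
\]
so $g(t)\le e^{-T/(24\Lambda)}$.
\end{proof}

\subsection{Invariant measures}

\begin{proposition}\label{th:measure}
Let $(F,X)$ be cooperative and let $\mu$ be an invariant probability measure with
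compact support in $X$. If
\begin{equation}\label{eq:bdd}
\sup_{s\ge0}\int|D\Phi_s(x)F^\sharp(x)|\,d\mu(x)<\infty,
\end{equation}
then $F=0$ almost everywhere with respect to $\mu$.
\end{proposition}

\begin{proof}
On the support of $\mu$, $\Phi$ is a flow. For $t\ge0$ the matrices $D\Phi_t$ are
nonnegative with positive diagonal. Since $F(\Phi_tx)=D\Phi_t(x)F(x)$, we have
\begin{equation}\label{eq:sub}
F^\sharp(\Phi_tx)\le D\Phi_t(x)F^\sharp(x).
\end{equation}
Therefore $D\Phi_s(\Phi_{-s}x)F^\sharp(\Phi_{-s}x)$ is nondecreasing in $s$. By
\eqref{eq:bdd} and monotone convergence, its limit $Z(x)$ is finite on an
invariant set of full measure. On that set
\[
Z\ge F^\sharp,\qquad Z(\Phi_tx)=D\Phi_t(x)Z(x).
\]
From here on we use only the existence of such a $Z$. Passing to ergodic
components, we may thus assume $\mu$ is ergodic. Invariance gives
\begin{equation}\label{eq:zero}
\int F\,d\mu=\frac d{dt}\Big|_{t=0}\int\Phi_tx\,d\mu(x)=0 .
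\end{equation}

The function $\min\{a\ge0: F(x)\le aZ(x)\}$ is nonincreasing along orbits, so it
equals a constant $a_0$ almost everywhere. Suppose $a_0>0$, and put
$Y=a_0Z-F$. Then $Y\ge0$ almost everywhere. By minimality, there is an index $i$
such that $Y_i=0<Z_i$ on a set of positive measure. The set
$\{Y\ge0,\ Y_i>0\}$ is positively invariant, because
$Y(\Phi_tx)=D\Phi_t(x)Y(x)$. It does not have full measure, so it is null. Hence
$F_i=a_0Z_i$ almost everywhere and $\int F_i\,d\mu>0$, contradicting
\eqref{eq:zero}.

Thus $a_0=0$, which means $F\le0$ almost everywhere. Now \eqref{eq:zero} gives
$F=0$ almost everywhere.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\paragraph{Proof of Theorem \ref{th:univ}(a)}
Combine the timer \eqref{eq:ptimer}, two relays of form (a) with the signals
\eqref{eq:signals}, and the output \eqref{eq:out}. There are
$11+2(2d+1)+d=5d+13$ variables.

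The unit cube is positively invariant. Indeed $\dot r\ge0$ at $r=0$, and
$\dot r=\alpha-1+K\beta(v-1)\le0$ at $r=1$. When $y_i^\pm\in\{0,1\}$ we have
$\dot y_i^\pm=K\beta(p_i-y_i^\pm)$. For the output, note that
$0\le f_i(y)+My_i\le M$ on $Q$, because $|h_i|\le M$.

List the variables in the order $u,v,\xi,c,q,r,y^\pm,z$. Then one sees that each
loop lies among the $\xi_l$ or among the variables $y^\pm_i$ of one relay. By
Lemma \ref{th:signs} the system is coherent. Propositions \ref{th:ptimer} and
\ref{th:out} give \eqref{eq:track} whenever the timer starts in $(0,1)^{11}$ with
the $\xi_l$ not all equal. The translation of time only changes $t_0$. \qed

\paragraph{Proof of Theorem \ref{th:univ}(b)}
Combine the timer \eqref{eq:stimer}, two relays of form (b) with the signals of
Proposition \ref{th:stimer}, and the output. This gives a smooth vector field $H$
on $[-3,3]^{n_0}$, where $n_0=5d+5$. Divide its variables into the following
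ordered list of groups:
\begin{itemize}
\item $u$, $\operatorname{Re}c$, $\operatorname{Im}c$ and the two variables $r$,
each forming a group by itself;
\item the variables $y_i^\pm$ of relay $0$, and then those of relay $1$;
\item $z_1,\dots,z_d$, each forming a group by itself.
\end{itemize}
Write $l\prec i$ if $l$ lies in an earlier group than $i$. Each $H_i$ depends
only on its own group and earlier ones.

To fix the signs of the edges between groups, we give each variable $x_i$ a
companion $\tilde x_i$. On the box $B=[-3,3]^{n_0}\times[-4,4]^{n_0}$ consider
\begin{equation}\label{eq:double}
\begin{aligned}
\dot x_i&=P_i(x,\tilde x):=H_i(x)+N\sum_{l\prec i}(x_l-\tilde x_l)-\Gamma\psi(x_i),\\
\dot{\tilde x}_i&=P_i(x,\tilde x)+K'(x_i-\tilde x_i).
\end{aligned}
\end{equation}
Choose the constants in the following order, with maxima taken over $B$ and over
all indices:
\[
N>\max|\p_lH_i|,\qquad \Gamma>\max|H_i|+7Nn_0,\qquad
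K'>\max\{K,\ |P_i|,\ |\p P_i/\p x_i|\}.
\]
Then the vector field points strictly inward on every face of $B$. Hence the
interior of $B$ is positively invariant and contains the global attractor
$\bigcap_{t\ge0}\Phi_t(B)$.

The off-diagonal entries of the Jacobian are as follows.
\begin{itemize}
\item If $l\prec i$, both $\dot x_i$ and $\dot{\tilde x}_i$ have derivative
$\p_lH_i+N>0$ with respect to $x_l$, and derivative $-N<0$ with respect to
$\tilde x_l$.
\item If $l\ne i$ lie in the same group, both have derivative $\p_lH_i$ with
respect to $x_l$. This has the strict sign given by Lemma \ref{th:signs}.
\item The derivative of $\dot{\tilde x}_i$ with respect to $x_i$ is positive.
\item All others vanish identically.
\end{itemize}
Assign $\tilde x_i$ to the group of $x_i$. No edge leads to an earlier group, and
every edge leaving a companion leads to a strictly later group. So every loop
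lies among the original variables of a single group. By Lemma \ref{th:signs} the
system is coherent.

Subtracting the equations \eqref{eq:double} gives $x-\tilde x=O(e^{-K't})$. Thus
$x(t)$ is a perturbed solution of $\dot x=H(x)$. There is no term $\eps$ in the
equation for $u$, since $u$ comes first. Propositions \ref{th:stimer} and
\ref{th:out} give \eqref{eq:track} whenever $u(0)\ne0$.

Finally, map the interior of $B$ onto $\R^{2n_0}$ by applying to each coordinate
an increasing diffeomorphism that is the identity on $[-2,2]$. This multiplies
the off-diagonal entries of the Jacobian by positive functions. It preserves the
set $u=0$, and leaves $z(t)$ unchanged for large $t$. \qed

\paragraph{Proof of Corollary \ref{th:osc}}
Take $d=2$ and $h(y)=(2y_2-1,\ 1-2y_1)$. The function $y_1(1-y_1)y_2(1-y_2)$ is a
first integral of $f$. Every orbit in the open square other than the center is a
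cycle. Apply Theorem \ref{th:univ} with $p$ on such a cycle $O$. Let $F_z$ denote
the $z$-components of $F$. By \eqref{eq:track}, almost every omega limit set lies
in the closed set
\[
\{x\in X:\ z\in O,\ F_z(x)=f(z)\},
\]
on which $F\ne0$. In form (a) this set is compact. In form (b) we intersect it
with the global attractor. \qed

\paragraph{Proof of Theorem \ref{th:chaos}}
For a target put $\lambda(p)=\liminf_{t\to\infty}t^{-1}\log\|D\phi_t(p)\|$. There
is a smooth vector field supported in $(0,1)^3$ with a nontrivial hyperbolic
attractor, for example a suspension of Plykin's attractor \cite{Plykin}. It is a
target. A small trapping neighborhood of the attractor carries an invariant
expanding cone field, and both persist under $C^1$-small perturbations. So by
approximating $h$ in $C^1(Q)$, we obtain a polynomial target with $d=3$ and
$\lambda>0$ on a nonempty open set $U\subset(0,1)^3$.

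Take the system of Theorem \ref{th:univ}(a) for this target, and regard $p\in Q$
as a state variable with $\dot p=0$. The constants $M,K$ do not depend on $p$,
and no loop passes through $p$. So this is a polynomial coherent system in
$[0,1]^{31}$.

Fix the initial values of all variables except $p$, with the timer as in
Proposition \ref{th:ptimer}. The schedule is then independent of $p$. Let $W_l$
and $W_{ll}$ be the first and second derivatives of the state of a relay with
respect to $p_l$. They satisfy
\[
\begin{aligned}
\dot W_l&=(D_WG-K\beta)W_l+K\beta\,\p W_*/\p p_l,\\
\dot W_{ll}&=(D_WG-K\beta)W_{ll}+D_W^2G\,(W_l,W_l).
\end{aligned}
\]
Since $\beta\ge0$, Gronwall's inequality gives $W_l=O(e^{L_0t})$ and
$W_{ll}=O(e^{2L_0t})$, uniformly in $p$. Similarly
$\p^2\phi_t/\p p_l^2=O(e^{2L_0t})$.

For $t\in I_k$ and $j\equiv k\pmod2$, consider the function
$E(p)=y^j(t)-\phi_{\theta_k(t)}(p)$ on $Q$. Proposition \ref{th:relay} and the
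bounds just obtained give
\[
|E|\le e^{-KT_k/4},\qquad \p^2E/\p p_l^2=O(e^{KT_k/10}).
\]
Apply Taylor's formula with a step $\pm e^{-KT_k/8}$ in $p_l$, choosing the sign
so as to stay in $Q$. The result is
\[
|\p E/\p p_l|\le2e^{-KT_k/8}+O(e^{-KT_k/40})\to0 .
\]
Hence $\|D\Phi_t\|\ge\|\p y^j/\p p\|\ge\|D\phi_{\theta_k(t)}(p)\|-o(1)$. The
$I_k$ cover all large times, and $\theta_k(t)-t$ is bounded by
\eqref{eq:theta}. So for $p\in U$ the lower limit in the theorem is at least
$\lambda(p)>0$. \qed

\paragraph{Proof of Theorem \ref{th:conv}}
We begin with (ii), in the notation of Section \ref{sec:mono}. For $j\ge0$ put
$T^{(j)}=2^jT$ and $\Lambda^{(j)}=2^{j/2}\Lambda$. By Lemma \ref{th:mean} and
Markov's inequality, the probability that $b\in S$ and
\[
\int_0^{3T^{(j)}}|w|\,dt>3\Lambda^{(j)}T^{(j)}\quad\text{for some }j
\]
is at most $\sum_jn^2d_C/(\Delta\Lambda^{(j)})\le4n^2d_C/(\Delta\Lambda)$. For
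all other $b\in S$, Lemma \ref{th:decay} applies on each interval
$[T^{(j)},2T^{(j)}]$. With $\tau=T/(24\Lambda)$ it gives
\[
\int_T^\infty|\dot x|\,dt\le e\,|\dot x(0)|\,T\,(12L^2\Lambda T)^n
\sum_{j\ge0}2^{j(1+3n/2)}\exp(-2^{j/2}\tau).
\]
We have $\exp(-2^{j/2}\tau)\le e^{-\tau}2^{-j\tau/2}$ and $\tau\ge7n\ge3n+4$. So
the sum is at most $2e^{-\tau}$, which proves \eqref{eq:rate}.

We turn to (i). Letting $\Lambda\to\infty$ in (ii) shows that for almost every
$b\in S$ the solution has finite length. It therefore converges to an
equilibrium $x_\infty$. By Lemma \ref{th:mean} and Fatou's lemma, for almost
every $b\in S$ there is also a sequence $t_k\to\infty$ along which
\begin{equation}\label{eq:fatou}
|w(t_k)|+\frac1{t_k}\int_0^{t_k}|w|\,dt\quad\text{is bounded.}
\end{equation}
Fix $b$ with both properties. The Metzler matrix $A_\infty=\lim A_0(t)$ has the
same spectrum as $DF(x_\infty)$. By the Perron--Frobenius theorem, the largest
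real part $a$ of its eigenvalues is itself an eigenvalue, with a left eigenvector
$\zeta\ge0$ such that $\zeta\cdot\one=1$. Integrating \eqref{eq:w}, we get
\[
\zeta\cdot w(t_k)=t_k+a\int_0^{t_k}\zeta\cdot w\,dt
+\int_0^{t_k}\zeta\cdot(A_0-A_\infty)w\,dt .
\]
By \eqref{eq:fatou} the left side is bounded and the last integral is $o(t_k)$.
Since $\zeta\cdot w\ge0$, this forces $a<0$. Thus $x_\infty$ is a sink.

Because $X$ is open or closed, it has a countable family of compact subsets such
that every compact subset of $X$ lies in one of them. Countably many cubes cover
$\R^n$. This proves the first assertion of (i).

For each $C$, the pairs $(x_0,b)$ whose solutions stay in $C$ form a closed set.
Those among them whose solutions converge to a sink form a relatively open
subset. So the exceptional pairs form a Borel set, and the second assertion
follows from Fubini's theorem. \qed

\paragraph{Proof of Theorem \ref{th:coop}}
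The set $S$ is compact and positively invariant, and we may assume it has positive
measure. Each $\Phi_t$ preserves the vector order on $S$, by convexity of $X$ and
the comparison principle. By Lemma \ref{th:area}, each entry of $D\Phi_t$ has
integral at most $d_C^{\,n}$ over $S$. From \eqref{eq:sub} we get
\[
0\le D\Phi_s(\Phi_tx)F^\sharp(\Phi_tx)\le D\Phi_{s+t}(x)F^\sharp(x).
\]
So the integral of the middle term over $S$ is bounded independently of $s$ and
$t$.

Let $\mu_T$ be the average over $0\le t\le T$ of the images under $\Phi_t$ of
normalized Lebesgue measure on $S$. Every weak limit point $\mu$ of $\mu_T$, as
$T\to\infty$, is invariant. By the preceding bound it satisfies \eqref{eq:bdd}.
Proposition \ref{th:measure} gives $\int|F|\,d\mu=0$. Hence
$\int|F|\,d\mu_T\to0$, which is the first assertion. By Fatou's lemma,
$\liminf_{t\to\infty}|F(\Phi_tx)|=0$ for almost every $x\in S$. This gives the
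second. \qed

\end{document}
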